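# Frustrated bosons on the spatially anisotropic triangular lattice: rigorous crossover scaling of the quasi-one-dimensional regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study half-filled hardcore bosons with frustrated hopping, or equivalently the $S=1/2$ XY antiferromagnet, on the triangular lattice with weak interchain coupling $\alpha$. Modified spin-wave theory and tensor-network calculations have placed a phase of effectively decoupled chains in this region. We analyze it without approximation, on the infinite lattice, for temperatures $0\le T\le\alpha^2$. For every $\delta>0$ and sufficiently small $\alpha$, we prove that the one-body density matrix differs from that of decoupled chains by at most $\alpha^{1-\delta}$, uniformly in the distance. The power law of the XX chain, including its amplitude, survives up to distances $\alpha^{-2+\delta}$, and the magnetic order parameter is at most $\alpha^{1/2-\delta}$. The chains nevertheless do not decouple. Over the same range of distances, the averaged staggered correlation between neighboring chains stays above $0.06\,\alpha$ instead of decaying. The uniform bound therefore has the optimal exponent, and the crossover length is $\alpha^{-2+o(1)}$. The proof is a Hamiltonian renormalization scheme that is insensitive to the sign problem.

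## I. Introduction

Shaking a triangular optical lattice can reverse the sign of the tunneling amplitudes, which turns a gas of bosons into a simulator of frustrated magnetism [1]. For hardcore bosons at half filling one obtains the $S=1/2$ XY antiferromagnet $H=H_0+\alpha V$, with

$$
H_0=\sum_{x,y}\mathbf S_{x,y}\cdot\mathbf S_{x+1,y},\qquad
V=\sum_{x,y}(\mathbf S_{x,y}+\mathbf S_{x+1,y})\cdot\mathbf S_{x+1/2,y+1}. \tag{1}
$$

Here $y\in\mathbb Z$ labels the chains, $x\in\mathbb Z+y/2$, and the dot product involves only the two in-plane spin components.

Hauke, Roscilde, Murg, Cirac and Schmied [2] computed the phase diagram of Eq. (1) by modified spin-wave (MSW) theory with an optimized ordering vector. They compared it with exact diagonalization and with projected entangled-pair states (PEPS) [3]. Besides Néel and spiral phases and candidate spin liquids, they reported a quasi-ordered phase of effectively decoupled chains, extending to $\alpha\approx0.18$ and possibly to $0.35$. Later work generalized the model and refined the finite-cluster calculations [4].

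Bosonization suggests a different picture. Nersesyan, Gogolin and Essler [5] observed that $V$ contains a relevant "twist" operator, whose dimension is $3/2$ for XX chains. Their mean-field treatment gives a pitch of order $\alpha^2$ for two chains and spiral order for an array. The corresponding length scale is $\alpha^{-2}$, and the corresponding order parameter is of order $\alpha^{1/2}$. One must also control the more relevant couplings generated between second-neighbor chains, which have been argued to dominate in the Heisenberg case [6].

None of these approaches comes with error bounds. Rigorous crossover scaling has recently been obtained for the energy of coupled Ising chains [7]. Equation (1), however, has a sign problem and no known reflection positivity, and to our knowledge its long-distance correlations have not been controlled for any $\alpha>0$.

The aim of this work is to provide such control. An *equilibrium state* $\omega$ is a translation-invariant state that minimizes the free energy per site, or the energy per site if $T=0$. This includes translation-averaged thermodynamic limits on tori. It also includes spiral ground states after averaging over rotations about the $z$ axis, which does not affect $G_{ij}=\omega(S_i^+S_j^-)$.

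Let $G^0_{ij}$ be the same correlator in the ground state $\langle\cdot\rangle_0$ of $H_0$. We measure correlations between neighboring chains by

$$
C(R)=\frac1{2R}\sum_{n=1}^R(-1)^n\,\omega(O_n),\qquad
O_n=\mathbf S_{0,0}\cdot(\mathbf S_{n-1/2,1}+\mathbf S_{-n+1/2,1}). \tag{2}
$$

**Theorem.** *Fix $0<\delta<1$. For sufficiently small $\alpha>0$, the following hold uniformly over all equilibrium states with $0\le T\le\alpha^2$.*

*(i) For all pairs of sites, $|G_{ij}-G^0_{ij}|\le\alpha^{1-\delta}$.*

*(ii) For two sites on the same chain at distance $R\ge1$, $|G_{ij}-G^0_{ij}|\le\alpha^{2-\delta}R^{1/2}$.*

*(iii) If $\alpha\to0$ and $R\to\infty$ with $R\le\alpha^{-2+\delta}$, then*

$$
C(R)\ge[c_*-o(1)]\,\alpha,\qquad c_*=2\pi\mathcal G^2\,\frac{\Gamma(3/4)^2}{\Gamma(1/4)^2}\approx0.062 . \tag{3}
$$

Here $\mathcal G\approx0.29418$ is the correlation amplitude of the XX chain. Measure energies from the ground state and put $g(x,\tau)=(-1)^x\langle S_x^+e^{-\tau H_0}S_0^-\rangle_0$. It is known that

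$$
g(x,0)=\mathcal G|x|^{-1/2}[1+O(x^{-2})],\qquad
\lim_{R\to\infty}R^{1/2}g(\lfloor Rx\rfloor,R\tau)=\mathcal G\,(x^2+\tau^2)^{-1/4}. \tag{4}
$$

The first formula is from Ref. [8]. The second follows from the factorization into two critical Ising correlators and their space-time asymptotics [9]. Parts (i) and (ii) do not use Eq. (4).

Section II develops the renormalization scheme. Section III proves the theorem and derives bounds on the order parameter, the ordering vector and the chirality. Section IV concludes. The estimates for free chains are proved in the Appendix.

## II. Renormalization formalism

We remove high-frequency parts of the perturbation one scale at a time, as in similarity renormalization [10]. For this we use local Schrieffer–Wolff transformations [11] with smooth frequency filters [12]. These tools do not make operator norms small. We therefore add a second operation, which replaces an operator by one with the same low-energy expectation values and with the norm predicted by its scaling dimension.

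### A. Scales and filters

Set $\eta=\delta/24$ and

$$
\lambda=\alpha^{-\eta},\qquad r_j=\lambda^{j+1},\qquad \xi_r=\lambda^3\alpha\,r^{1/2}.
$$

Let $J$ be the last index with $\xi_{r_J}\le\lambda^{-1}$. It is independent of $\alpha$, and

$$
\alpha^{-2}\lambda^{-9}<r_J\le\alpha^{-2}\lambda^{-8}. \tag{5}
$$

Perturbation series will be cut at an order $N$. We write $a\preceq b$ for $a\le C|\ln\alpha|^Cb$, where constants $C$ may depend on $\delta$ and $N$. A quantity is *negligible* if it is $O(\alpha^{cN-c'})$, with $c>0$ and $c'$ depending only on $\delta$. Negligible errors are omitted from equalities. At the end we choose $N$ so large that they are all $O(\alpha^{10})$.

An operator is *$r$-local* if it acts on a bounded number of chains, within an $x$-interval of length $\preceq r$, and changes the magnetization of each chain by a bounded amount. Its *frequencies* are those of $X(t)=e^{iH_0t}Xe^{-iH_0t}$, with negative frequencies lowering the energy. Both properties are understood up to norm errors smaller than any power of $\alpha$. All interactions can thus be taken to have finite range.

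An interaction $\Phi$ is the sum of the translates of its density $\phi$. If $\phi$ and $X$ are $r$-local, so is $[\Phi,X]$. Counting overlapping translates gives

$$
\|[\Phi,X]\|\preceq r\|\phi\|\,\|X\|. \tag{6}
$$

Fix an even function $0\le\vartheta\le1$ of Gevrey class 2, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. Its Fourier transform decays as $e^{-c|t|^{1/2}}$. Define $k_r$ by $\int k_r(t)e^{iEt}dt=\vartheta(rE)$, and set

$$
F_rX=\int dt\,k_r(t)X(t),\qquad \mathcal I_rX=-\int dt\,k_r(t)\int_0^tdu\,X(u).
$$

By the Lieb–Robinson bound these maps preserve $r$-locality. Their norms are $O(1)$ and $O(r)$, and $F_rX$ has frequencies in $[-2/r,2/r]$. For $r\ge2s$,

$$
i[H_0,\mathcal I_rX]=X-F_rX,\qquad F_rF_s=F_r,\qquad \mathcal I_rF_s=\mathcal I_r-\mathcal I_s. \tag{7}
$$

### B. Compression of local operators

On each chain the Jordan–Wigner fermions $f_x$ have dispersion $\cos k$. Put $K=2N+2$. Let $\chi(E)=1-\vartheta(rE/K)$ for $E>0$, and $\chi(E)=0$ otherwise. The operators

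$$
p_x=\int\frac{dk}{2\pi}\chi(\cos k)e^{ikx}f_k,\qquad
h_x=\int\frac{dk}{2\pi}\chi(-\cos k)e^{-ikx}f_k^\dagger
$$

annihilate particles and holes of energy above $K/r$. Their density $\nu_x=p_x^\dagger p_x+h_x^\dagger h_x$ is an $r$-local spin operator.

A translation-invariant state is *$r$-cold* if its expectation of $\nu_0$ is negligible. This property is preserved by the dynamics of $H_0$, and it implies $s$-coldness for $s\le r/2$.

For the window $W=[-3r,3r]$, diagonalize $\sum_{x\in W}\nu_x=\sum_a\mu_a\gamma_a^\dagger\gamma_a$ in orthonormal particle and hole annihilators. Define

$$
P=\prod_{\mu_a>\theta}(1-\gamma_a^\dagger\gamma_a),\qquad\theta=\alpha^{60}.
$$

Each retained $\gamma_a$ is a combination of the $p_x$, or of the $h_x$, with $x\in W$ and coefficients at most $\theta^{-1/2}$. Hence $P$ is an $r$-local projector. It conserves the magnetization, fixes the ground state of $H_0$, and satisfies

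$$
1-P\le\theta^{-1}\sum_{x\in W}\nu_x,\qquad
\|p_xP\|,\ \|h_xP\|\le\theta^{1/2}\quad(x\in W). \tag{8}
$$

For an operator $X$ on several chains, $P$ denotes the product of these projectors, centered on $X$. The *compression* of $X$ at scale $r$ is

$$
\mathcal CX=\langle X\rangle_0+P(X-\langle X\rangle_0)P .
$$

By Eq. (8), $X$ and $\mathcal CX$ have the same expectation in every $r$-cold state. The same is true of $F_rX$ and $F_r\mathcal CX$.

**Lemma 1.** *Let $\lambda\le s\le r/\lambda$ and $r\le\alpha^{-2}$, and let $X$ be $s$-local.*

*(a) If $X$ has even fermion parity on every chain, then $\|P(X-\langle X\rangle_0)P\|\preceq(s/r)\|X\|$.*

*(b) If $X$ changes the chain magnetizations by definite amounts, $n$ of which are nonzero, then $\|PXP\|\preceq(s/r)^{n/4}\|X\|$.*

*(c) The operator $D=S_0^-+S_1^-$ obeys $\|PDP\|\preceq(\lambda/r)^{5/4}$.*

The proof is in the Appendix. An $s$-local operator has a bounded number of components with definite changes of the chain magnetizations. Thus, for $r=\lambda s$, compression reduces the norm of $X-\langle X\rangle_0$ by the following factors, up to logarithms:

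| Property of $X$ | Factor |
|---|---|
| even on every chain | $\lambda^{-1}$ |
| conserves the total magnetization | $\lambda^{-1/2}$ |
| changes the total magnetization by $\pm1$ | $\lambda^{-1/4}$ |

Write $D_r=PDP$ and $S_r=PS^-P$, with $P$ omitted at the initial scale $r_0=\lambda$. The density of $V$ is $v=\frac12(D^\dagger\otimes S^-+\text{h.c.})$, and we let $v_r=\frac12(D_r^\dagger\otimes S_r+\text{h.c.})$. At every scale,

$$
\|S_r\|\preceq(\lambda/r)^{1/4},\qquad \|D_r\|\preceq(\lambda/r)^{5/4},\qquad\|v_r\|\preceq(\lambda/r)^{3/2}. \tag{9}
$$

An operator is of *gradient type* if it is a sum or integral of products $D_r(t)\otimes Z$, their adjoints and their translates, with $Z$ acting on other chains. We always estimate such an operator by the triangle inequality, inserting Eq. (9) for $D_r$. For $r=\lambda s$, replacing $D_s$ by $D_r$ improves this estimate by $\lambda^{-5/4}$. The replacement leaves expectations in $r$-cold states unchanged, because the projectors commute with $Z$.

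### C. Absence of high-energy excitations

**Lemma 2.** *Let $\lambda\le r\le r_J$ and $T\le\alpha^2$. Suppose that $\phi$ is $r$-local, has frequencies in $[-2/r,2/r]$, and obeys $r^2\|\phi\|\preceq\lambda^{-1}$. Then every translation-invariant state that minimizes the free energy density of $H_0+\Phi$ up to a negligible error is $r$-cold.*

*Proof.* Let $\omega$ be such a state, and let $\mu^2>0$ be a negligible bound on its error. Let $\omega'$ be an exact minimizer for $H'=H_0+\Phi-\mu\sum\nu$, where the sum runs over all sites. Comparing the free energies of the two states gives

$$
\omega(\nu_0)\le\omega'(\nu_0)+\mu .
$$

It suffices to treat $\omega'$, which is a ground state or a KMS state for the dynamics $\tau_t$ of $H'$ [13]. Write $|B|=\omega'(B^\dagger B)^{1/2}$.

Let $B$ be $r$-local, with $\|B\|\preceq1$ and frequencies in $[-3,-1/r]$. Choose a Gevrey filter $\varrho(t)$ whose transform equals 1 on this interval and vanishes outside $[-4,-1/(2r)]$. It can be chosen with $\int|t\varrho(t)|dt\le Cr$ and with negligible tails beyond times $\preceq r$. Then $B=\int\varrho(t)B(t)dt$.

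The operator $\tilde B=\int\varrho(t)\tau_t(B)dt$ lowers the energy of $H'$ by at least $1/(2r)$. Hence $|\tilde B|=0$ at $T=0$. At $T>0$ the KMS condition gives $|\tilde B|^2\le e^{-1/(2rT)}\|\tilde B\|^2$, which is negligible by Eq. (5). Duhamel's formula for $\tau_t(B)-B(t)$ and the stationarity of $\omega'$ now yield

$$
|B|\preceq\sup_{|u|\preceq r}\big|\,r[\Phi,B(u)]\,\big|+\text{negligible}. \tag{10}
$$

The operator on the right is again $r$-local. By Eq. (6) its norm is $\preceq\lambda^{-1}\|B\|$, and its frequency interval has grown by at most $2/r$ on each side.

A single fermion is not local in the spins, so we pair it with a slow one. Let $m=m^\dagger$, with $m^2=1$, be the Majorana wave packet with momentum profile proportional to $\vartheta(2r\cos k)$. Then $B=mp_0$ is $r$-local, has frequencies in $[-2,-(K-1)/r]$, and satisfies $B^\dagger B=p_0^\dagger p_0$. We can iterate Eq. (10) $N$ times, obtaining $|B|\preceq\lambda^{-N}+\text{negligible}$. The same argument applies to $h_0$. ∎

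### D. Flow of the Hamiltonian

We construct translation-invariant states $\omega_r$ and $r$-local interactions for $r=r_0,\dots,r_J$. The starting point is $\omega_{r_0}=\omega$ and $\phi=\phi_1=\alpha v$.

**Proposition.** *At each scale, $\omega_r$ minimizes the free energy density of $H_0+\Phi$ up to a negligible error. The density $\phi=\phi_1+\phi_2+\phi_3$ conserves the total magnetization, and*

$$
\|\phi_1\|\preceq\alpha(\lambda/r)^{3/2},\qquad r^2\|\phi_2\|\preceq\xi_r^2,\qquad r^2\|\phi_3\|\preceq\lambda\xi_r^3 . \tag{11}
$$

*The term $\phi_2$ is the sum of a part that is even on every chain and a part of gradient type, each obeying its bound. For $r>r_0$, we have $\phi_1=\alpha F_rv_r$ and the state $\omega_r$ is $r$-cold.*

*Proof.* The claim holds at $r_0$. Assume it at scale $s$, and put $r=\lambda s$ and $\xi=\xi_r\le\lambda^{-1}$. In terms of the new scale, the bounds read

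$$
r^2\|\phi_1\|\preceq\xi,\qquad r^2\|\phi_2\|\preceq\lambda\xi^2,\qquad r^2\|\phi_3\|\preceq\lambda^{3/2}\xi^3 . \tag{12}
$$

*Unitary step.* Take $A=\sum_{n=1}^NA_n$, with $A_n$ of order $n$ in $\Phi$. The term of order $n$ in $e^{iA}(H_0+\Phi)e^{-iA}$ has the form $Y_n-i[H_0,A_n]$. We choose $A_n=\mathcal I_rY_n$, which reduces it to $F_rY_n$. The first two terms are

$$
Y_1=\Phi,\qquad Y_2=\tfrac i2[\mathcal I_r\Phi,\Phi+F_r\Phi].
$$

In general, $Y_n$ is a sum of nested commutators of $A_1,\dots,A_{n-1}$ with $\Phi$ or with $(1-F_r)Y_m$, $m<n$. By Eq. (6) and induction, the densities of $Y_n$ and $A_n$ have norms $\preceq\xi^n/r^2$ and $\preceq\xi^n/r$. Taylor's formula leaves a remainder $\preceq\xi^{N+1}$ in the energy density of any translation-invariant state, which is negligible.

Define $\omega_r$ by

$$
\omega_s(X)=\omega_r(e^{iA}Xe^{-iA}). \tag{13}
$$

Evolution under a finite-range interaction preserves the entropy density [13]. Hence $\omega_r$ is an approximate minimizer for $\Phi'=\sum_{n\le N}F_rY_n$. By Lemma 2 it is $r$-cold.

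*Linear terms.* In $F_rY_1$, replace $v_s$ by $v_r$. Replace $D_s$ by $D_r$ in the gradient part of $\phi_2$. Compress the even part of $\phi_2$ and all of $\phi_3$ before applying $F_r$, and drop additive constants. The three bounds in Eq. (12) improve by at least $\lambda^{-3/2}$, $\lambda^{-1}$ and $\lambda^{-1/2}$. This restores Eq. (11).

*Nonlinear terms.* The part of $F_rY_2$ that is quadratic in $\phi_1$ has a density of norm $\preceq\xi^2/r^2$. We assign it to the new $\phi_2$, and distinguish two cases:

- If both factors act on chains $y$ and $y+1$, the result is even on each chain.
- If they act on $y,y+1$ and on $y+1,y+2$, then chain $y$ carries a single factor $D_s(t)$ or its adjoint. The result is of gradient type, and we replace $D_s$ by $D_r$.

The second case controls the coupling between second-neighbor chains. All other nonlinear terms have densities of norm $\preceq\lambda\xi^3/r^2$, and we assign them to $\phi_3$.

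*Comparison.* The resulting interaction and $\Phi'$ both satisfy the hypotheses of Lemma 2, so the minimizers of both are $r$-cold. On $r$-cold states their free energies agree up to a constant. Therefore $\omega_r$ is also an approximate minimizer for the new interaction. ∎

Let $A_*=\mathcal I_r\Phi_1$, with $\Phi_1$ taken at scale $s$. The density of $A-A_*$ has norm $\preceq\lambda\xi^2/r$. For $r$-local $X$, a Taylor expansion to order $N$ therefore gives

$$
e^{iA}Xe^{-iA}=X+i[A_*,X]+X',\qquad
\|[A_*,X]\|\preceq\xi\|X\|,\quad\|X'\|\preceq\lambda\xi^2\|X\|, \tag{14}
$$

with all terms $r$-local. The same norm bounds apply to a product of two $r$-local operators.

## III. Correlations of the anisotropic triangular lattice

### A. Flow of the observables

For an observable $O$ we maintain a representation $\omega(O)=\omega_r(X_0+X_1+X_2)$, starting from $X_0=O$ and $X_1=X_2=0$. By Eqs. (13) and (14), one step is

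$$
X_0\to\mathcal CX_0,\qquad X_1\to\mathcal CX_1+i[A_*,X_0],\qquad X_2\to\mathcal CX_2+\text{remaining terms}.
$$

Any of the compressions may be omitted.

Let $x_n$ be the norm of $X_n$, with its vacuum expectation subtracted if $X_n$ is being compressed. Let $g_n$ be the factor gained by compression, or 1 if it is omitted. With $\xi$ evaluated at the new scale,

$$
x_0'\preceq g_0x_0,\qquad x_1'\preceq g_1x_1+\xi x_0,\qquad
x_2'\preceq g_2x_2+\xi(x_1+x_2)+\lambda\xi^2x_0 . \tag{15}
$$

Take $O=S_i^+S_j^-$. Let $R$ be the distance between the two sites in the $x$ direction, or 1 if that distance is smaller. Let $r_*$ be the first of the scales $\lambda,\lambda^2,\dots$ with $r_*\ge R$. Then $r_*\le\lambda R$.

For $r\le r_*/\lambda^2$, the two dressed spins and their projectors have disjoint supports. We can therefore transform and compress the two factors separately. Each changes the total magnetization by one unit, so all $g_n$ equal $\lambda^{-1/4}$. By Eq. (15), the three components of each factor have norms

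$$
\preceq(\lambda\xi_r)^n(\lambda/r)^{1/4},\qquad n=0,1,2. \tag{16}
$$

If $r_*>r_J$, we stop at $r_{J-1}$. Equations (5) and (16) give

$$
|\omega(O)|,\ |\langle O\rangle_0|\preceq\lambda r_J^{-1/2}\le\lambda^{11/2}\alpha .
$$

Since $R>r_J$, this is also at most $\lambda^{10}\alpha^2R^{1/2}$. This proves (i) and (ii) for such pairs.

Otherwise we multiply the two factors and perform the remaining steps up to $r_*$ without compression. There are at most two such steps. We obtain $r_*$-local operators that conserve the total magnetization and obey

$$
\|X_n\|\preceq(\lambda\xi_{r_*})^n\lambda^{3/2}r_*^{-1/2}. \tag{17}
$$

Throughout the flow, $\langle X_0\rangle_0=\langle O\rangle_0$.

### B. Uniform bound and intrachain correlations

To prove (i), we continue from $r_*$ and compress only $X_0$, with $g_0=\lambda^{-1/2}$. This keeps $x_0\preceq\lambda^{3/2}r^{-1/2}$. The sum $x_1+x_2$ starts at $\preceq\lambda^{11/2}\alpha$, and its source term in each step is $\xi x_0\preceq\lambda^5\alpha$. At the last scale,

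$$
|\omega(O)-\langle O\rangle_0|\preceq\lambda^{3/2}r_J^{-1/2}+\lambda^{11/2}\alpha\preceq\lambda^6\alpha .
$$

Since $\lambda^6=\alpha^{-\delta/4}$, part (i) follows.

For two sites on the same chain, $X_0$ is even on every chain. We then use

$$
g_0=\lambda^{-1},\qquad g_1=\lambda^{-1/2},\qquad g_2=1 .
$$

Put $\Lambda=\lambda^{3/2}r_*^{1/2}\le\lambda^2R^{1/2}$. Equation (15) propagates Eq. (17) in the form

$$
x_n\preceq(\lambda\xi_r)^n\Lambda/r\qquad(r_*\le r\le r_J). \tag{18}
$$

At the last scale this gives

$$
|\omega(O)-\langle O\rangle_0-\langle X_1\rangle_0|\preceq\Lambda/r_J\le\lambda^{11}\alpha^2R^{1/2}. \tag{19}
$$

Every term of $X_1$ transfers one boson between two chains, so $\langle X_1\rangle_0=0$. This proves (ii).

### C. Persistence of interchain correlations

Now take $O=O_n$ from Eq. (2), with $n\le R\le\alpha^{-2+\delta}$. It is a sum of four pair operators, so Eq. (17) applies.

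The two sites on chain 1 are an odd distance apart, and

$$
S^-_x+S^-_{x+2n-1}=\sum_{l=0}^{2n-2}(-1)^l(S^-_{x+l}+S^-_{x+l+1}).
$$

Thus $O_n$ is a sum of $2n-1$ terms of the form $\pm\frac12(D^\dagger\otimes S^-+\text{h.c.})$. For $r>r_*$ we choose $X_0$ to be this sum with $D_r$ and $S_r$ inserted. It has the same expectation as the previous $X_0$ in $r$-cold states. By Eq. (9), its norm is $\preceq n(\lambda/r)^{3/2}\preceq\Lambda/r$. Hence Eqs. (18) and (19) hold for $O_n$ as well. The error in Eq. (19) is $o(\alpha)$, because $11\eta<\delta/2$.

*Identification of the first-order term.* Compression preserves vacuum expectations. Therefore $\langle X_1\rangle_0$ is the sum of $\langle i[A_*,X_0]\rangle_0$ over all steps. The first step contributes $\alpha\langle i[\mathcal I_{r_1}V,O]\rangle_0$.

Consider a later step $s\to r$. Let $\Omega$ be the ground-state vector of $H_0$, and let $\Pi_s$ project onto excitation energies at most $2/s$. Vectors in the range of $\Pi_s$ contain no fermion of energy above $K/s$. They are therefore fixed by every projector $P$ of scale at most $s$, and so

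$$
\Pi_sv_s\Omega=\Pi_sv\Omega,\qquad \Pi_sX_0\Omega=\Pi_sO\Omega .
$$

Each term of $A_*$ contains the filter $F_s$ and maps $\Omega$ into the range of $\Pi_s$. The step thus contributes $\alpha\langle i[\mathcal I_rF_sV,O]\rangle_0$. By Eq. (7) the sum telescopes:

$$
\langle X_1\rangle_0=\alpha\langle i[\mathcal I_{r_J}V,O]\rangle_0 . \tag{20}
$$

This is first-order perturbation theory with the denominator $1/E$ replaced by $[1-\vartheta(r_JE)]/E$.

*Evaluation.* Write

$$
g(x,\tau)=\int\frac{dk}{2\pi}e^{ikx}\int\sigma_k(dE)\,e^{-\tau E}.
$$

The measure $\sigma_k=\sigma_{-k}$ is positive. By Eq. (4), its total mass is at most $C|k|^{-1/2}$. Factorization over the two chains gives

$$
\langle O_ne^{-\tau H_0}V\rangle_0=(-1)^{n-1}\int\frac{dk}{2\pi}[\cos k(n-1)-\cos kn]\iint\sigma_k(dE)\sigma_k(dE')\,e^{-\tau(E+E')}.
$$

To obtain Eq. (20), we replace the exponential by the modified denominator and multiply by $-2\alpha$. The sum over $n$ in Eq. (2) then gives

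$$
\frac{C(R)}\alpha=\frac1R\int\frac{dk}{2\pi}(1-\cos kR)\iint\sigma_k(dE)\sigma_k(dE')\frac{1-\vartheta(r_J(E+E'))}{E+E'}+o(1). \tag{21}
$$

The integrand is nonnegative. For any fixed $L$, the last fraction is at least

$$
\int_0^{LR}e^{-\tau(E+E')}d\tau-LR\,\mathbf 1_{\{E\le2/r_J\}} .
$$

We have $(1-\cos kR)|k|^{-1/2}\le CR^{1/2}$. The second term therefore contributes to Eq. (21) at most

$$
CLR^{1/2}\|\Pi_{r_J}S^-\Omega\|^2\le CLR^{1/2}\|S_{r_J}\|^2\preceq L(\lambda R/r_J)^{1/2}
$$

in absolute value, which tends to zero as a power of $\alpha$. By Parseval's identity, the first term contributes

$$
\frac1{2R}\int_0^{LR}d\tau\sum_x[g(x+R,\tau)-g(x,\tau)]^2 .
$$

We apply Eq. (4) and Fatou's lemma, and then let $L\to\infty$. With $\mathbf e$ the unit vector along the chains,

$$
\liminf\frac{C(R)}\alpha\ge\frac{\mathcal G^2}4\int_{\mathbb R^2}d^2z\,\big(|\mathbf z+\mathbf e|^{-1/2}-|\mathbf z|^{-1/2}\big)^2 .
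$$

The Fourier transform of $|\mathbf z|^{-1/2}$ is $2^{3/2}\pi\frac{\Gamma(3/4)}{\Gamma(1/4)}|\mathbf p|^{-3/2}$, and $\int d^2p\,(1-\cos p_x)|\mathbf p|^{-3}=2\pi$. The integral therefore equals $8\pi\Gamma(3/4)^2/\Gamma(1/4)^2$. This proves (iii). ∎

### D. Order parameter, ordering vector and chirality

Let $M_{\mathbf Q}^2$ be the weight of a Bragg peak at $\mathbf Q$ in the in-plane structure factor. In bosonic language it is the condensate density. Let $q$ be the distance of $Q_x$ from $\pi$ modulo $2\pi$.

Positivity of the structure factor, part (ii) and Eq. (4) give, for every $R$,

$$
M_{\mathbf Q}^2\le\frac1{R^2}\sum_{x,x'=1}^R\cos[Q_x(x-x')]\,\omega(\mathbf S_{x,0}\cdot\mathbf S_{x',0})
\le C\min\{R^{-1/2},R^{-1}q^{-1/2}\}+\alpha^{2-\delta}R^{1/2}.
$$

We choose $R\approx\alpha^{-2}$ if $q\le\alpha^2$, and $R\approx\alpha^{-4/3}q^{-1/3}$ otherwise. The result is

$$
M_{\mathbf Q}^2\le C\alpha^{1-\delta}\min\{1,(\alpha^2/q)^{1/6}\}. \tag{22}
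$$

Since $\delta$ is arbitrary, the order parameter is at most $\alpha^{1/2-o(1)}$. Any order with $M_{\mathbf Q}=\alpha^{1/2+o(1)}$ must have $q\le\alpha^{2-o(1)}$.

Two local bounds also follow:

- For neighbors on a chain, $G^0_{ij}=-1/\pi$. By (ii), the turn angle $\arg G_{ij}$ differs from $\pi$ by $O(\alpha^{2-\delta})$. The classical deviation is linear in $\alpha$.
- The vector chirality of a triangle is a combination of the $\operatorname{Im}G_{ij}$ on its bonds. By (i), it is $O(\alpha^{1-\delta})$.

### E. Discussion

The theorem confirms two observations of Ref. [2] and supplies exponents for them. Quantum fluctuations do suppress the classical linear growth of the turn angle. One-dimensional quasi-order is also very robust: by (ii), $G_{ij}/G^0_{ij}\to1$ along a chain for all distances up to $\alpha^{-2+\delta}$, with any fixed $\delta>0$.

The chains are not decoupled, however. If the interchain coupling were irrelevant, interchain correlations would decay faster than intrachain ones. Instead, (ii) and (iii) give

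$$
\frac{C(R)}{|\omega(\mathbf S_{0,0}\cdot\mathbf S_{R,0})|}\ge\Big[\frac{c_*}{\mathcal G}-o(1)\Big]\alpha\sqrt R,\qquad\frac{c_*}{\mathcal G}\approx0.21 , \tag{23}
$$

for $1\ll R\le\alpha^{-2+\delta}$. By (i), the same ratio is at most $\alpha^{1-o(1)}\sqrt R$. It therefore reaches $\alpha^{o(1)}$ at $R=\alpha^{-2+o(1)}$ and at no smaller power of $1/\alpha$. In this sense the crossover exponent is exactly 2, as the twist operator of Ref. [5] predicts.

A heuristic extrapolation of Eq. (23) to a ratio of one gives $R\approx22/\alpha^2$. At $\alpha=0.35$ this is about 180 sites, far beyond the $20\times20$ PEPS lattices of Ref. [2]. This may explain why the regime looks like a separate phase in finite systems.

## IV. Conclusions

We have obtained rigorous bounds on the correlations of the frustrated $S=1/2$ XY model at weak interchain coupling, in the thermodynamic limit. The chains keep their XX power law up to the length $\alpha^{-2+o(1)}$, while the averaged correlation between neighboring chains does not decay over that range. The order parameter, the turn angle and the chirality are bounded by the powers of $\alpha$ expected from bosonization, up to an arbitrarily small loss in the exponent.

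The results are asymptotic in $\alpha$, and we have not estimated how small $\alpha$ must be. Beyond the crossover length we have only upper bounds, so spiral long-range order itself remains unproved. The proposed spin liquids at intermediate $\alpha$ lie outside the reach of this expansion.

## Appendix: Low-energy norms in the XX chain

We prove Lemma 1. Let $I=[-s',s']$, with $s\le s'\preceq s$, contain the support of $X$ on every chain.

Let $\mathcal K_\pm$ be the one-particle projectors onto the particle and hole modes retained in $P$, and put $\chi_\pm=\chi(\pm\cos k)$. By construction,

$$
\|(1-\mathcal K_\pm)\chi_\pm\mathbf 1_W\|\le\theta^{1/2}. \tag{A1}
$$

### 1. Even operators

Let $\Pi_{\rm low}$ project onto $|\cos k|\le2K/r$. Expanding $e^{ikx}$ around each Fermi point writes $\Pi_{\rm low}\mathbf 1_I$ as a sum of rank-one operators. Those of order $n$ have norm at most $C(s'/r)^{1/2}(Cs'/r)^n/n!$. Together with Eq. (A1), this bounds the trace norm:

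$$
\|(1-\mathcal K_+-\mathcal K_-)\mathbf 1_I\|_1\preceq(s/r)^{1/2}.
$$

Each left singular vector of this operator supplies two Majorana operators $m_i$. The part of $m_i$ supported in $I$ has norm $t_i$, the corresponding singular value. Collecting all chains, we have $\sum_it_i\preceq(s/r)^{1/2}$. The operator $X$ is a polynomial in the $m_i$ and in the modes fixed by $P$.

The commuting maps $\pi_iX=\frac12(X-m_iXm_i)$ select the monomials that contain $m_i$. Both $\pi_i$ and $1-\pi_i$ are contractions. Up to a unitary factor, $\pi_i\pi_jX$ is one quarter of a double graded commutator of $X$ with $m_i$ and $m_j$. Only the parts of these operators in $I$ contribute, so

$$
\|\pi_i\pi_jX\|\le t_it_j\|X\|\qquad(i\ne j).
$$

Now sort the monomials of $X$ by the number of $m_i$ they contain.

- Those with none give a multiple $cP$ when sandwiched by $P$.
- Those with exactly one give zero, because they are odd in the modes fixed by $P$.
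- The others sum to $\sum_{i<j}\pi_i\pi_j\prod_{l<j,\,l\ne i}(1-\pi_l)X$.

Hence $\|P(X-c)P\|\le(\sum_it_i)^2\|X\|$. The ground state lies in the range of $P$, so $|c-\langle X\rangle_0|$ obeys the same bound. This proves (a).

### 2. Charged operators

We use an imaginary gauge transformation, following McBryan and Spencer and Koma and Tasaki [14]. With $n_x=f_x^\dagger f_x$, put

$$
\ell(x)=\int_{s'}^r\vartheta(x/u)\frac{du}u,\qquad \mathcal A=\frac12\sum_x\ell(x)\big(n_x-\tfrac12\big).
$$

The function $\ell$ is nonnegative, equals $\ln(r/s')$ on $I$, and vanishes for $|x|\ge2r$. Its integral is $O(r)$. If $X$ raises the magnetization of the chain by $e\ge1$, then $e^{-\mathcal A}Xe^{\mathcal A}=(s'/r)^{e/2}X$. Therefore

$$
\|PXP\|\le(s'/r)^{1/2}\|X\|\,\|Pe^{2\mathcal A}P\|^{1/2}\|Pe^{-2\mathcal A}P\|^{1/2}. \tag{A2}
$$

Set $w=e^\ell-1$. Then $e^{\sum\ell(x)n_x}$ is the normal-ordered exponential of $\sum w(x)f_x^\dagger f_x$. The modes of $\mathcal K_+$ are empty in the range of $P$. Between two projectors $P$, we may therefore replace $w$ by $(1-\mathcal K_+)w(1-\mathcal K_+)$. The norm of the resulting Gaussian operator is a determinant, and

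$$
\|Pe^{\sum\ell(x) n_x}P\|\le\det[1+w^{1/2}(1-\mathcal K_+)w^{1/2}]\le C\det[1+w^{1/2}\Pi_+w^{1/2}].
$$

Here $\Pi_+$ projects onto $\cos k\le2K/r$, a momentum interval of length $\pi+O(1/r)$. The second inequality uses Eq. (A1), which gives $\mathbf 1_W(1-\mathcal K_+)\mathbf 1_W\le\mathbf 1_W\Pi_+\mathbf 1_W+3\theta^{1/2}$, together with $\theta^{1/2}\sum_xw(x)=o(1)$.

By Poisson summation, the last determinant is that of $1$ plus the kernel $(2\pi)^{-1}\sum_n\hat w(k-k'+2\pi n)$ on this interval. The hat denotes the Fourier transform on the real line. Since $w$ is smooth on the scale $s'\ge\lambda$, the terms with $n\neq0$ have trace norm smaller than any power of $\alpha$.

For the remaining term we use Szegő's inequality. For real $u$ with Fourier coefficients $u_l$, the $n\times n$ Toeplitz determinant with symbol $e^u$ is at most $\exp(nu_0+\sum_{l\ge1}l|u_l|^2)$. This holds because convergence in the strong Szegő theorem is monotone [15]. Its continuum limit gives

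$$
\ln\det[1+w^{1/2}\Pi_+w^{1/2}]\le\Big[\frac12+O(1/r)\Big]\int\ell\,dx+\frac1{4\pi^2}\int_0^\infty k|\hat\ell(k)|^2dk+o(1).
$$

The first term cancels the constant in $2\mathcal A$ up to $O(1)$. For the second, we have $\hat\ell(k)=k^{-1}\int_{ks'}^{kr}\hat\vartheta$ and $\int_0^\infty\hat\vartheta=\pi$, so it equals $\frac14\ln(r/s')+O(1)$. Thus

$$
\|Pe^{2\mathcal A}P\|\le C(r/s')^{1/4}.
$$

Particle–hole symmetry gives the same bound for $-\mathcal A$. Equation (A2) then yields the factor $(s'/r)^{1/4}$. For a negative charge we reverse the sign of $\mathcal A$. For several charged chains we add their generators, and the factors multiply. This proves (b). The same proof works with threshold $\theta=\alpha^{20}$ and window $[-2r,2r]$.

### 3. The gradient operator

Adjoin to the fermion algebra the Jordan–Wigner string $\Theta$, a Hermitian unitary that reverses the sign of $f_x$ for $x\le0$ [16]. Then $D=\Theta(f_0+f_1)$.

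Call a vector $\psi$ *admissible* if $\|\psi\|\le1$ and $\|p_x\psi\|,\|h_x\psi\|\le\alpha^{30}$ for all $x\in W$. By Eq. (8), unit vectors in the range of $P$ are admissible. We first show that

$$
|\langle\psi'|\Theta|\psi\rangle|\preceq(\lambda/r)^{1/4}\qquad\text{for admissible }\psi,\psi'. \tag{A3}
$$

For this we use the second U(1) charge of the XX chain [17]. Write $f_x=i^x(a_x+ib_x)/2$ with Majorana operators $a_x,b_x$. The chain Hamiltonian is $\frac i4\sum_x(a_xa_{x+1}+b_xb_{x+1})$. It therefore has the same form in the fermions $\tilde f_x=i^x(a_x+ib_{x+1})/2$.

The string flips the occupation $\tilde n_0$ and commutes with all other $\tilde n_x$. It is thus the sum of a raising and a lowering operator for the new charge, each of norm one. Construct $\tilde P$ from the $\tilde f_x$, with threshold $\alpha^{20}$ and window $[-2r,2r]$. The preceding subsection, with $s'=\lambda$, gives $\|\tilde P\Theta\tilde P\|\preceq(\lambda/r)^{1/4}$.

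The operators $\tilde p_x$ and $\tilde h_x$ are linear combinations of $p_x,h_x,p_{x+1},h_{x+1}$. By Eq. (8), admissible vectors satisfy $\|(1-\tilde P)\psi\|^2\le Cr\alpha^{40}$. This proves Eq. (A3).

Next, define real sequences $u_\pm$ by the binomial expansions

$$
U_\pm(z)=\sum_xu_\pm(x)z^x=\tfrac12\big[z(1+z^{-2})^{1/2}\pm(1+z^2)^{1/2}\big].
$$

They decay as $|x|^{-3/2}$. The first square-root term is supported on $x=1,-1,-3,\dots$, and the second on $x=0,2,4,\dots$. Write $f(u)=\sum_xu(x)f_x$. Moving $\Theta$ to the left and comparing coefficients gives the exact identity

$$
D=\Theta f(u_+)+f(u_-)\Theta . \tag{A4}
$$

At $z=e^{ik}$, the two square-root terms are equal when $\cos k>0$ and opposite when $\cos k<0$. Hence

$$
|U_\pm(e^{ik})|^2=2|\cos k|\,\mathbf 1_{\{\pm\cos k>0\}}.
$$

Thus $f(u_+)$ annihilates particles and $f(u_-)^\dagger$ annihilates holes, with weights that vanish at the Fermi points.

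Write $f(u_+)=\sum_{|x|\le r}u_+(x)p_x+\gamma$. The remainder $\gamma$ is a particle annihilator, with

$$
\|\gamma\|^2\le C\int_{0<\cos k<2K/r}\cos k\,dk+C\sum_{|x|>r}|x|^{-3}\le Cr^{-2}.
$$

It anticommutes with every $p_x$ and $h_x$. If $\psi$ is admissible, then so is $\gamma\psi/\|\gamma\|$. Equation (A3) now gives

$$
|\langle\psi'|\Theta f(u_+)|\psi\rangle|\preceq\alpha^{30}+r^{-1}(\lambda/r)^{1/4}.
$$

The adjoint of the second term in Eq. (A4) is estimated in the same way, with holes in place of particles. This proves (c). ∎
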